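# Multicomponent coagulation systems with injection: uniqueness and global stability of stationary non-equilibrium solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coagulation systems with a source have stationary solutions exactly when two exponents of the kernel satisfy $\gamma+2p<1$. We show that these solutions govern the long-time dynamics for the standard kernels on the axes $\gamma=0$ and $p=0$, up to the threshold. For the Brownian kernel with any fractal dimension larger than two, we treat the spatially inhomogeneous model with size-dependent diffusion. It generates a contraction, and every solution converges to a unique stationary solution. For the sum kernels with $0<\gamma<1$ we prove an $H$-theorem, which gives uniqueness and global attraction. If $\gamma>1/2$ and no clusters are removed, the attraction is obtained in a time-averaged sense. The number of components is arbitrary and nothing is assumed to be small.

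## 1 Introduction

Let $n_\alpha$ be the concentration of clusters with composition $\alpha\in\mathbb N^d_*=\mathbb N_0^d\setminus\{0\}$. Such a cluster has volume $x_\alpha=\sum_jV_j\alpha_j$, where the unit is chosen so that the monomer volumes satisfy $V_j\ge1$. Smoluchowski's coagulation operator is
$$Q_\alpha(n)=\frac12\sum_{\beta+\beta'=\alpha}K_{\beta,\beta'}n_\beta n_{\beta'}-n_\alpha\sum_\beta K_{\alpha,\beta}n_\beta .$$
Clusters are injected at rates $s_\alpha\ge0$. We always assume that $s\not\equiv0$ and that only finitely many $s_\alpha$ are nonzero.

Ferreira, Lukkarinen, Nota and Velázquez [4, 5] studied the kernels
$$K_{\alpha,\beta}\asymp (x_\alpha+x_\beta)^{\gamma+2p}(x_\alpha x_\beta)^{-p}$$
and proved that $Q(n)+s=0$ is solvable if and only if $\gamma+2p<1$. The solutions carry a constant flux of mass to infinite sizes. Their uniqueness is posed as an open problem in [5, Remark 3.4], and their stability is raised in [12]. There is no detailed balance, so the usual entropy is not available.

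We study both questions for two models. The first is Brownian coagulation with diffusion,
$$\partial_tn_\alpha=D_0x_\alpha^{-\sigma}\Delta n_\alpha+Q_\alpha(n)+s_\alpha,\qquad K_{\alpha,\beta}=(x_\alpha^\sigma+x_\beta^\sigma)(x_\alpha^{-\sigma}+x_\beta^{-\sigma}).\tag{1.1}$$
It is posed in a smooth, bounded, connected domain $\Omega$ of any dimension, with Neumann boundary conditions. Here $D_0>0$ and $s_\alpha\in L^\infty(\Omega)$, so different species may be injected at different places. The clusters have fractal dimension $1/\sigma$, and $\sigma=1/3$ is the classical case of spheres. For this kernel $\gamma=0$ and $p=\sigma$.

The second model has the sum kernel, for which $p=0$, and a dilution rate $\lambda\ge0$:
$$\partial_tn_\alpha=Q_\alpha(n)+s_\alpha-\lambda n_\alpha,\qquad K_{\alpha,\beta}=x_\alpha^\gamma+x_\beta^\gamma .\tag{1.2}$$

Without removal of clusters, relaxation has been proved for the constant kernel, which is explicitly solvable; see [3, 7] and the references in [12]. Kuehn and Throm [11] treat general kernels when removal is strong compared with coagulation and injection. Stationary solutions for power kernels were computed by Hayakawa [10]. For the Cauchy problem with diffusion, uniqueness is known among solutions with suitable bounded moments [9, 15]. We know of no earlier global stability theorem for a non-solvable kernel without removal.

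Some structure of the kernel should be expected to matter. Constant flux solutions need not be unique [6], and persistent oscillations are observed numerically in truncated systems with $\gamma+2p>1$ [1].

We find such a structure in each model, using the Bernstein transform. This transform is the standard tool for solvable kernels [14], for which it also yields contractive distances [2]. For (1.1) we show that $-Q$ is monotone, in the sense familiar from nonlinear diffusion equations [13]. For (1.2) we construct an entropy by applying Volterra's function $e^v-1-v$ to a logarithmic derivative of the transform.

#### Structure of the paper

Section 2 describes the two functionals and defines the solutions. The theorems are stated in Section 3. Section 4 contains auxiliary results, including the monotonicity inequality. Sections 5 and 6 deal with (1.1) and (1.2). An estimate for stationary solutions, needed in Section 6, is proved in Section 7.

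#### Notations

Integrals in $q$, $r$ and $\xi$ run over $(0,\infty)$ unless indicated. A prime on a function denotes its derivative in $q$, and $\bar q=\min(q,1)$. The positive constants $c,C$ may change from line to line.

Set $\psi_x(q)=1-e^{-qx}$. For $0<a<1$ let
$$\nu_a(q)=c_aq^{-1-a},\quad c_a=\frac a{\Gamma(1-a)},\qquad \Lambda_aw(q)=\int[w(q)+w(r)-w(q+r)]\,\nu_a(r)\,dr .$$
Then $\int\psi_x\nu_a=x^a$ and $\Lambda_a\psi_x=x^a\psi_x$.

## 2 Solutions and their Bernstein transforms

### 2.1 Heuristic description of the two functionals

Define
$$\varphi[n]=\sum_\alpha\psi_{x_\alpha}n_\alpha,\qquad S=\varphi[s],\qquad \mathcal Q[n]=\frac12\sum_{\alpha,\beta}K_{\alpha,\beta}\psi_{x_\alpha}\psi_{x_\beta}n_\alpha n_\beta .$$
Since $\psi_x+\psi_{x'}-\psi_{x+x'}=\psi_x\psi_{x'}$, we have $\varphi[Q(n)]=-\mathcal Q[n]$. The function $\varphi[n]$ determines the distribution of volumes.

For (1.1) we use the norm
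$$\|w\|^2=\int_\Omega\int w^2\mu\,dq,\qquad \mu(q)=\nu_\sigma(q)/q .$$
Coagulation decreases the squared distance between two transforms at a rate that controls $\int_\Omega\int|w|^3\mu$, where $w$ is their difference. A constant mass flux corresponds to $\varphi\sim\sqrt q$ as $q\to0$. Such a function has infinite norm, but its dissipation is finite precisely when $\sigma<1/2$, which is the existence condition.

For (1.2) the transformed equation is
$$\partial_t\varphi=S-\varphi B,\qquad B=\Lambda_\gamma\varphi+\lambda .\tag{2.1}$$
Hence $y=(\log(S/\varphi))'$ satisfies
$$\partial_ty=B'-(S/\varphi)\,y .\tag{2.2}$$
This equation preserves positivity. We will show that a relative entropy of $y$ can increase only through a flux from $q=0$, that is, from infinite sizes. We then show that this flux vanishes on average.

### 2.2 Rigorous definition of the classes of solutions

Write $\|n\|_a=\sum_\alpha x_\alpha^a\|n_\alpha\|_{L^1(\Omega)}$ for (1.1), and $\|n\|_a=\sum_\alpha x_\alpha^a|n_\alpha|$ for (1.2).

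**Definition 2.1.** A solution of (1.1) on a time interval $I$ is a family of nonnegative functions $n_\alpha\in C(I;L^1(\Omega))$ such that $\|n(t)\|_\sigma$ is locally bounded, $\sum_{\alpha,\beta} K_{\alpha,\beta}n_\alpha n_\beta\in L^1_{loc}(I;L^1(\Omega))$, and each equation holds in Duhamel form.

**Definition 2.2.** A solution of (1.2) on $I$ is a family of nonnegative functions $n_\alpha\in C(I)$ such that $\|n(t)\|_\gamma$ is locally bounded and each equation holds in integrated form.

A solution is *stationary* if it does not depend on time, and *eternal* if $I=\mathbb R$. For $\lambda=0$, the stationary solutions of (1.2) are the stationary injection solutions of [5].

## 3 Main results

**Theorem 3.1.** *Let $0<\sigma<1/2$.*

1. *Equation (1.1) has exactly one stationary solution $n_*$.*
2. *If $0\le n_\alpha^0\in L^\infty(\Omega)$ for each $\alpha$ and $\sum_\alpha x_\alpha n^0_\alpha\in L^2(\Omega)$, there is exactly one solution on $[0,\infty)$ with $n(0)=n^0$. It satisfies*
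$$\lim_{t\to\infty}\|n(t)-n_*\|_\sigma=0 .$$
3. *For two such solutions, $w=\varphi[n]-\varphi[\tilde n]$ satisfies*
$$\|w(t)\|^2+\frac14\int_0^t\!\int_\Omega\int|w|^3\mu\le\|w(0)\|^2.\tag{3.1}$$

**Theorem 3.2.** *Let $0<\gamma<1$ and $\lambda\ge0$. Equation (1.2) has exactly one stationary solution $n_*$. Let $n$ be any solution on $[0,\infty)$ with*
$$\sup_{R\ge1}R^{(1+\gamma)/2}\sum_{x_\alpha\ge R}n_\alpha(0)<\infty.\tag{3.2}$$

1. *If $\lambda>0$ or $\gamma\le1/2$, then $\|n(t)-n_*\|_\gamma\to0$ as $t\to\infty$.*
2. *In all cases,*
$$\lim_{T\to\infty}\ \sup_{t_0\ge0}\ \frac1T\int_{t_0}^{t_0+T}\|n(t)-n_*\|_\gamma\,dt=0 .$$

Condition (3.2) allows all data of finite mass, as well as data with the tail of a stationary solution. In particular, every time-periodic solution in this class is stationary.

**Remark 3.3.** Both upper limits are the threshold $\gamma+2p=1$. By [5, Theorem 3.5], equation (1.2) with $\lambda=0$ has no stationary solution if $\gamma\ge1$. Likewise, (1.1) with a spatially constant source has no spatially constant stationary solution if $\sigma\ge1/2$.

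**Remark 3.4.** For $\lambda=0$ and $1/2<\gamma<1$ we do not prove convergence along all times. Theorem 3.2 leaves open the possibility of excursions on a set of times of density zero. No claim is made about other kernels in the class of [5].

## 4 Some auxiliary results

### 4.1 A quadratic inequality

**Lemma 4.1.** *Let $0<a<1/2$, $\nu=\nu_a$ and $\Lambda=\Lambda_a$. Let $\Theta(q)$ be one of the functions $1$, $q+\eta$ with $\eta>0$, or $q/\psi_1(q)$. If $w$ is a finite real linear combination of the functions $\psi_x$ and $u=w/\Theta$, then*
$$2\int\nu\,u\,\Lambda w\ge\iint\nu(q)\nu(r)\,[\Theta(q)+\Theta(r)-\Theta(q+r)]\,u(q)u(r)\,dq\,dr.\tag{4.1}$$
*For $\Theta=1+q$ we also have*
$$\int\nu\,u\,\Lambda w\ge\frac18\int\nu\,q^{-a}u^2.\tag{4.2}$$

*Proof.* We write arguments as subscripts and set $\chi=\Theta u^2$. After symmetrization, the left side of (4.1) is the integral against $\nu_q\nu_r$ of
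$$\begin{aligned}(u_q+u_r)(w_q+w_r-w_{q+r})={}&\Theta_{q+r}(u_{q+r}-u_q)(u_{q+r}-u_r)\\&+(\Theta_q+\Theta_r-\Theta_{q+r})u_qu_r+(\chi_q+\chi_r-\chi_{q+r}).\end{aligned}$$
Each of the three terms is $O(\bar q\bar r)$, because $u(0)=0$ and $\Theta u$, $\Theta u'$, $\chi$, $\chi'$, $\chi''$ are bounded. Call their integrals $I_1,I_2,I_3$. The right side of (4.1) is $I_2$.

We have $I_3=\int\chi\nu_{2a}\ge0$. Indeed, this identity holds with $\psi_x$ in place of $\chi$, both sides being $x^{2a}$. It extends to compactly supported functions in $C^2[0,\infty)$ vanishing at $0$, by polynomial approximation in the variable $e^{-q}$. A cutoff and dominated convergence then give it for $\chi$.

The weight $k(q,r)=\Theta_{q+r}\nu_q\nu_r$ is symmetric. It is nonincreasing in each variable, since $\Theta(q)/q$ is nonincreasing. The same holds for $k_M=\min(k,M)\mathbf 1_{\{q,r\le M\}}$. Integrate the identity
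$$2(u_{q+r}-u_q)(u_{q+r}-u_r)=(u_{q+r}-u_q)^2+(u_{q+r}-u_r)^2-(u_q-u_r)^2$$
against $k_M$ and let $M\to\infty$. Dominated convergence and Fatou's lemma give
$$I_1\ge\iint_{q<\xi}[k(q,\xi-q)-k(q,\xi)]\,(u_\xi-u_q)^2\,dq\,d\xi\ge0 .$$
This proves (4.1).

Now let $\Theta=1+q$, so that $I_2=(\int\nu u)^2\ge0$. The bracket in the last integral is at least
$$\nu_q(\nu_{\xi-q}-\nu_\xi)\ge(1+a)c_a^2\,q^{-a}\xi^{-2-a}.$$
As in ground state proofs of Hardy inequalities [8], we use $(u_\xi-u_q)^2\ge(1-b)u_\xi^2+(1-1/b)u_q^2$, with $b=(q/\xi)^a$. This yields
$$I_1\ge(1+a)c_a^2\Big(\frac1{1-a}+\frac1{1+a}-2\Big)\int q^{-1-2a}u^2=\frac{2a^3}{\Gamma(2-a)}\int\nu q^{-a}u^2 .$$
Since $\Theta\ge1$, also
$$I_3\ge\frac{2(1-2a)\Gamma(1-a)}{\Gamma(2-2a)}\int\nu q^{-a}u^2 .$$
We have $\Gamma\ge1$ on $(0,1]$, $\Gamma\le1$ on $[1,2]$, and $a^3+1-2a\ge1/8$. Hence (4.2) follows. ∎

### 4.2 Monotonicity of the Brownian coagulation operator

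For nonnegative sequences and the kernel in (1.1), define
$$\mathcal D(n,\tilde n)=\int\mathcal Q[n]\,\varphi[\tilde n]\,\mu\in[0,\infty],\qquad \mathcal D(n)=\mathcal D(n,n).$$

**Proposition 4.2.** *If $0<\sigma<1/2$, then*
$$\mathcal D(n,\tilde n)+\mathcal D(\tilde n,n)+\frac18\int|\varphi[n]-\varphi[\tilde n]|^3\mu\le\mathcal D(n)+\mathcal D(\tilde n).\tag{4.3}$$

*Proof.* By monotone convergence and Fatou's lemma we may assume that both sequences are finitely supported. All integrals are then finite. Let $\nu=\nu_\sigma$, $\Lambda=\Lambda_\sigma$, and
$$w=\varphi[n-\tilde n],\qquad W=\sum_\alpha x_\alpha^{-\sigma}\psi_{x_\alpha}(n_\alpha-\tilde n_\alpha).$$
Then $\Lambda W=w$ and
$$\mathcal Q[n]-\mathcal Q[\tilde n]=\frac12\sum_\beta(n_\beta+\tilde n_\beta)\,\psi_{x_\beta}\,\big(2w+x_\beta^{-\sigma}\Lambda w+x_\beta^\sigma W\big).$$
Since $\varphi[n+\tilde n]\ge|w|$, it suffices to show that for every $x>0$
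$$\int\psi_x\,w\,(2w+x^{-\sigma}\Lambda w+x^\sigma W)\,\mu\ge\frac14\int\psi_xw^2\mu .$$
Rescaling $q$ and the volumes reduces this to $x=1$. With $\omega=\psi_1/q$, it then follows from the two inequalities
$$\int\nu\omega\,w\Lambda w\ge-\frac12\int\nu\omega w^2,\qquad \int\nu\omega\,wW\ge-\frac54\int\nu\omega w^2.\tag{4.4}$$

For the first, apply (4.1) with $\Theta=1/\omega=1+q-L$, where $L=1-q/(e^q-1)$. The function $1-L$ is convex, log-concave and equal to $1$ at $0$. Therefore
$$0\le L(q)+L(r)-L(q+r)\le L(q)L(r),$$
and we obtain
$$2\int\nu\omega\,w\Lambda w\ge\Big(\int\nu\omega w\Big)^2-\Big(\int\nu\omega L|w|\Big)^2\ge-\int\nu\omega L^2\int\nu\omega w^2 .$$
Since $\omega\le1$ and $0\le L\le\psi_1$, we have $\int\nu\omega L^2\le\int\nu\psi_1=1$.

For the second, put $u=W/(1+q)$. Then $\omega W=(1+\varrho)u$, where
$$\varrho=\frac{1-(1+q)e^{-q}}q=\frac1q\int_0^qre^{-r}dr .$$
By (4.2) applied to $W$,
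$$\int\nu\omega\,wW\ge\int\nu\Big(\frac18q^{-\sigma}u^2-\varrho|uw|\Big)\ge-2\int\nu\,q^\sigma\varrho^2w^2 .$$
The bounds $\varrho\le\omega$, $q\varrho\le1$ and $\varrho\le1/e$ give $q^\sigma\varrho^2=\varrho\,(q\varrho)^\sigma\varrho^{1-\sigma}\le e^{-1/2}\omega$. Finally, $2e^{-1/2}<5/4$. ∎

### 4.3 Recovering the composition from the volume

**Lemma 4.3.** *Consider two solutions of (1.1), or two solutions of (1.2), with the same transform $\varphi$. They coincide in each of the following cases.*

1. *They are defined on $[0,\infty)$ and have the same initial datum.*
2. *They are eternal, each component is bounded in time (with values in $L^1(\Omega)$ for (1.1)), and $\varphi$ does not depend on time.*

*Proof.* The loss rate $a_\alpha=\sum_\beta K_{\alpha,\beta}n_\beta$ is determined by $\varphi$. We argue by induction on $x_\alpha$. If all smaller components agree, so do the gain terms. In (1.1), the difference $u$ of the components with index $\alpha$ then solves $\partial_tu=D\Delta u-a_\alpha u$, where $D=D_0x_\alpha^{-\sigma}$ and $a_\alpha u$ is locally integrable in time with values in $L^1(\Omega)$. Kato's inequality gives
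$$|u(t)|\le e^{(t-t_0)(D\Delta-b)}|u(t_0)|$$
for every bounded, time-independent $b$ with $0\le b\le a_\alpha$.

In the first case take $b=0$. In the second take $b=\min(a_\alpha,1)$, which is not identically zero because $s\not\equiv0$. The semigroup then decays exponentially in $L^1(\Omega)$, and we let $t_0\to-\infty$. For (1.2) the same argument applies to an ordinary differential equation. ∎

## 5 Proof of relaxation for Brownian coagulation with diffusion

### 5.1 Existence and uniform bounds

**Lemma 5.1.** *For the data in Theorem 3.1 there is a solution on $[0,\infty)$ such that, uniformly in time,*
$$\|n_\alpha(t)\|_{L^\infty}\le C_\alpha,\qquad\sum_{x_\alpha\ge R}x_\alpha^\sigma\|n_\alpha(t)\|_{L^1}\le CR^{\sigma-1/2},\qquad\int_t^{t+1}\!\!\int_\Omega\sum_{\alpha,\beta} K_{\alpha,\beta}n_\alpha n_\beta\le C.\tag{5.1}$$
*If $t_k\to\infty$, a subsequence of $n(t_k+\cdot)$ converges in $\|\cdot\|_\sigma$, locally uniformly in time, to an eternal solution satisfying (5.1).*

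*Proof.* We use the standard truncation (cf. [16]). Keep the equations with $x_\alpha\le M$ and set all other components to zero. This finite system preserves positivity. The loss term of $n_\alpha$ is at least $4n_\alpha^2$, and its gain term involves only smaller clusters. The maximum principle and induction give the first bound, independently of $M$, and hence global existence.

Since $K\ge4$, we have $\mathcal Q\ge2\varphi^2$. Thus
$$\frac d{dt}\int_\Omega\varphi\le Cq-\frac2{|\Omega|}\Big(\int_\Omega\varphi\Big)^2,$$
and $\int_\Omega\varphi\le C\sqrt q$ for all times. Taking $q=1/R$ and summing over dyadic intervals gives the second bound. The third follows from the balance of the total number of clusters.

We have $K_{\alpha,\beta}\le4x_\alpha^\sigma x_\beta^\sigma$, so each $Q_\alpha$ is bounded in $L^\infty(0,\infty;L^1(\Omega))$. The heat semigroup is compact on $L^1(\Omega)$. Hence each component is relatively compact in $C_{loc}([0,\infty);L^1(\Omega))$. By (5.1), a diagonal subsequence converges in $\|\cdot\|_\sigma$ and we can pass to the limit in each $Q_\alpha$. Fatou's lemma preserves the third bound. The same compactness argument applies to the time translates. ∎

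### 5.2 The contraction estimate

**Proposition 5.2.** *Let $n,\tilde n$ be solutions in the sense of Definition 2.1, with transforms $\varphi,\tilde\varphi$.*

1. *If $\|\varphi(0)\|$ and $\|\tilde\varphi(0)\|$ are finite, these norms remain finite and (3.1) holds.*
2. *If both solutions are stationary, then $\varphi=\tilde\varphi$.*

*Proof.* **Regularization.** Let $P_h=e^{h\Delta}$, $\mu_\eta=\nu_\sigma/(q+\eta)$ and $w=\varphi-\tilde\varphi$. Set
$$E(t)=\frac12\int_\Omega\int(P_hw)^2\mu_\eta .$$
This is a double series in the functions $P_h(n_\alpha-\tilde n_\alpha)$, with coefficients
$$0\le\int\psi_{x_\alpha}\psi_{x_\beta}\mu_\eta\le\eta^{-1}\min(x_\alpha,x_\beta)^\sigma .$$
The operator $P_h$ maps $L^1$ boundedly into the domain of the Neumann Laplacian in $L^2$, and $\sum_\alpha|Q_\alpha|$ is integrable on bounded time intervals. So $E$ is finite and can be differentiated term by term.

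Define $W$ as in Proposition 4.2. Diffusion contributes
$$-D_0\int_\Omega\int\nabla P_hW\cdot\Lambda_\sigma\nabla P_hW\ \mu_\eta .$$
This is nonpositive by (4.1) with $\Theta=q+\eta$, which extends from finite sums by absolute convergence. Allowing $\tilde n$ to have a source with transform $\tilde S$, we get
$$E(t)-E(0)+\int_0^t\!\int_\Omega\int P_{2h}w\,(\mathcal Q[n]-\mathcal Q[\tilde n])\,\mu_\eta\le\int_0^t\!\int_\Omega\int P_{2h}w\,(S-\tilde S)\,\mu_\eta.\tag{5.2}$$
We let $h\to0$ along a sequence for which $\sum_\alpha x_\alpha^\sigma|P_{2h}n_\alpha-n_\alpha|\to0$ almost everywhere, and likewise for $\tilde n$.

**Finiteness of the dissipation.** First take $\tilde n=0$ and $\tilde S=0$. Since $S\le Cq$, the right side of (5.2) is at most $C\int_0^t\|n\|_\sigma$. Fatou's lemma, as $h\to0$ and then $\eta\to0$, yields
$$\frac12\|\varphi(t)\|^2+\int_0^t\!\int_\Omega\mathcal D(n)\le\frac12\|\varphi(0)\|^2+C\int_0^t\|n\|_\sigma .$$
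For a stationary solution the terms $E(t)$ and $E(0)$ cancel before the limits are taken, and we obtain $\int_\Omega\mathcal D(n)\le C\|n\|_\sigma$. In both cases of the proposition, $F=\mathcal D(n)+\mathcal D(\tilde n)$ therefore belongs to $L^1((0,t)\times\Omega)$.

**Passage to the limit.** Write $P=P_{2h}$. We claim that
$$\mathcal D(Pn)\le8P\mathcal D(n).\tag{5.3}$$
For finitely supported $n$ and $z,z'\in\Omega$, inequality (4.3) applied to $Pn(z)$ and $2n(z')$ gives
$$2\mathcal D(Pn(z),n(z'))\le\mathcal D(Pn(z))+8\mathcal D(n(z')).$$
Integrating in $z'$ against the heat kernel proves (5.3). The general case follows by monotone convergence.

Now take $\tilde S=S$ in (5.2). By (4.3) and (5.3),
$$\int|Pw|\,(\mathcal Q[n]+\mathcal Q[\tilde n])\,\mu\le2F+16PF,$$
and the right side converges in $L^1$ as $h\to0$. For fixed $\eta$, the $q$-integral on the left of (5.2) converges almost everywhere, since $\mathcal Q$ is bounded in $q$ and $\int\psi_x\mu_\eta\le x^\sigma/\eta$. Generalized dominated convergence lets us send $h\to0$, and then $\eta\to0$. By (4.3), the limit of this term is at least $\frac18\int_0^t\int_\Omega\int|w|^3\mu$.

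In the first case this proves (3.1). In the second case $E(t)=E(0)$, so $w=0$. ∎

*Proof of Theorem 3.1.* Lemma 5.1 gives a solution of the Cauchy problem. Proposition 5.2 and Lemma 4.3 show that it is unique, that (3.1) holds, and that there is at most one stationary solution.

Apply (3.1) to $n$ and $n(\cdot+\tau)$. For every $\tau>0$,
$$\int_0^\infty\!\int_\Omega\int|\varphi(t+\tau)-\varphi(t)|^3\mu<\infty .$$
Hence every eternal limit $n^\infty$ given by Lemma 5.1 has a time-independent transform. By Lemma 4.3, $n^\infty$ coincides with its own time translates. So it is the unique stationary solution $n_*$. As the sequence $t_k\to\infty$ was arbitrary, $n(t)\to n_*$. ∎

## 6 Proof of relaxation for the sum kernels

In the rest of the paper
$$\varepsilon=\frac{1-\gamma}2,\qquad\kappa=\frac{1+\gamma}2,\qquad\nu=\nu_\gamma,\qquad\Lambda=\Lambda_\gamma .$$

### 6.1 Reduction to eternal solutions

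For $M>0$, let $\mathcal K_M$ be the set of nonnegative sequences with $\varphi\le M\bar q^\kappa$. Its elements satisfy $\sum_{x_\alpha\ge R}n_\alpha\le CR^{-\kappa}$. Since $\kappa>\gamma$, the set is compact for $\|\cdot\|_\gamma$. Conversely, this tail bound implies membership in some $\mathcal K_M$.

**Lemma 6.1.** *Stationary solutions exist, and each lies in some $\mathcal K_M$. Every solution satisfying (3.2) remains in some $\mathcal K_M$.*

*Proof.* For $\lambda=0$, existence is [5, Theorem 3.2]. By [5, Proposition 7.4], every stationary solution satisfies $\sum_{R/2\le|\alpha|\le R}n_\alpha\le CR^{-\kappa}$ for $R\ge1$, where $|\alpha|=\sum_j\alpha_j$. This gives the tail bound.

Let $J=\sum_\alpha x_\alpha s_\alpha$. For $\lambda>0$, the truncated systems leave the compact convex set $\{n\ge0,\ \sum_\alpha x_\alpha n_\alpha\le J/\lambda\}$ invariant. They therefore have equilibria, by Brouwer's theorem, and the mass bound allows us to remove the truncation. By (2.1), every stationary solution satisfies $\varphi\le S/\lambda$.

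Now let $n$ satisfy (3.2). The total number $N$ obeys $\dot N\le\sum_\alpha s_\alpha-N^2$, so $\varphi$ is bounded. Also $\varphi(t,q)\le M_0q^\kappa+Jtq$, which implies that $n$ is continuous in $\|\cdot\|_\gamma$. The elementary inequality $z^\gamma(1-e^{-z})\ge1-(1+z)e^{-z}$ gives
$$B\ge q^{-\gamma}(\varphi-q\varphi').$$
Choose $M$ larger than $M_0$, $\sup\varphi$ and $\sqrt{J/\varepsilon}$. If $\varphi$ ever reaches $Mq^\kappa$, there is a first contact, at some $q\in(0,1)$. At that point $\varphi-q\varphi'=\varepsilon Mq^\kappa$. Thus $0\le\partial_t\varphi\le Jq-\varepsilon M^2q<0$, a contradiction. ∎

Fix a stationary solution $n_*$, and a set $\mathcal K_M$ that contains it. Stars denote quantities associated with $n_*$. In particular $\varphi_*B_*=S$ and $y_*=B_*'/B_*$.

**Lemma 6.2.** *Let $n$ be an eternal solution with values in $\mathcal K_M$, and let $U=\varphi/\varphi_*$. Let $x_0$ be the smallest injected volume. Uniformly in $t$ and in the solution,*
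$$c\le U\le C,\qquad ce^{-x_0q}\le y\le1/q,\qquad y+|y'|\le C(q_0)e^{-x_0q}\quad(q\ge q_0>0).$$
*If $\lambda>0$, then $U\to1$ uniformly as $q\to0$.*

*Proof.* We have $\Lambda\varphi(q)\le\int\min(\varphi(q),\varphi(r))\nu(r)\,dr\le C\bar q^\varepsilon$. Integrating (2.1) from $t=-\infty$ gives
$$\varphi\ge S/(\lambda+C\bar q^\varepsilon),$$
and also $\varphi\le S/\lambda$ if $\lambda>0$. Since $S\asymp\bar q$, the assertions about $U$ follow.

Each loss rate is therefore bounded above and below by positive constants. Integrating (1.2) from $-\infty$, we find by induction that $n_\alpha=0$ for $x_\alpha<x_0$. We also find that $n_\alpha\ge c$ for an injected composition of volume $x_0$. The first fact gives the exponential upper bounds. The second gives
$$B'=\sum_\alpha x_\alpha^{1+\gamma}e^{-qx_\alpha}n_\alpha\ge ce^{-x_0q}.$$
Concavity of $S$ and $\varphi$ implies $|y|\le1/q$. Moreover $c\bar q^\varepsilon\le S/\varphi\le C$. Integrating (2.2) from $-\infty$ gives the lower bound for $y$. ∎

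### 6.2 The $H$-theorem

For a solution as in Lemma 6.2, define
$$v=\log(y/y_*),\qquad \mathsf e(v)=e^v-1-v,\qquad G(U)=U+U^{-1}-2 .$$
The functions $v$ and $v'$ are uniformly bounded for $q\ge q_0>0$, and
$$U'=(y_*-y)U=y_*U(1-e^v).\tag{6.1}$$

The entropy estimate requires one inequality for the stationary solution, which is proved in Section 7.

**Proposition 6.3.** *For every $\xi>0$,*
$$\Phi(\xi):=\int|\nu'(r)|\Big[\int_{(\xi-r)_+}^\xi\frac{\varphi_*(q+r)}{B_*(q)}\,dq-r\,\frac{\varphi_*(\xi)}{B_*(\xi)}\Big]dr\le1-\frac\varepsilon9 .$$

**Proposition 6.4.** *Let $\theta\ge0$ be bounded, Lipschitz, nondecreasing and zero near $q=0$. Then the functional $\mathcal H_\theta=\int\theta\,y_*B_*^{-1}\,\mathsf e(v)\,dq$ is bounded in time and satisfies*
$$\frac{d\mathcal H_\theta}{dt}+\frac\varepsilon9\int\theta\,y_*U\,\mathsf e(v)\le\int\theta'\,G(U).\tag{6.2}$$

*Proof.* Lemma 6.2 gives boundedness and permits differentiation under the integral. By (2.2), (6.1) and $S/\varphi=B_*/U$,
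$$\frac{d\mathcal H_\theta}{dt}=-\int\frac\theta{B_*}(e^{-v}-1)B'+\int\theta\,\frac{U'}{U^2}.\tag{6.3}$$

Integration by parts in $r$ shows that
$$(\Lambda w)'(q)=\int|\nu'(r)|\,[w(q)+rw'(q)-w(q+r)]\,dr.\tag{6.4}$$
Consequently
$$(\Lambda(\varphi_*f))'=B_*'f+\mathcal L(f'),\tag{6.5}$$
where
$$\mathcal LH(q)=\int|\nu'(r)|\Big[r\varphi_*(q)H(q)-\varphi_*(q+r)\int_q^{q+r}H\Big]dr .$$
This operator has the following sign property: if $H(q)=0$ and $H\le0$ on $[q,\infty)$, then $\mathcal LH(q)\ge0$.

Set $R=B_*'U+\mathcal L(y_*U)$. We have $y_*U=B_*'\varphi/S$, and $\varphi/S$ is decreasing because $y>0$. The sign property and (6.5) with $f=B_*$ give
$$R\ge\frac\varphi S\,\big[B_*'B_*+\mathcal L(B_*')\big]=\frac\varphi S\,(\Lambda S)'\ge0 .$$

Fix $q$, and put $v_0=v(q)$ and $F=U\mathsf e(v)$. By (6.5) and (6.1), $B'=B_*'U+\mathcal L(y_*U(1-e^v))$. At the point $q$ we therefore have
$$(e^{-v_0}-1)B'=B_*U'+B_*'F+\mathcal L(y_*F)+\mathsf e(-v_0)R+\mathcal L\big(-y_*U\,\mathsf e(v-v_0)\big).\tag{6.6}$$
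To check this, compare the coefficients of $B_*'U$ and the arguments of $\mathcal L$, using respectively
$$\begin{aligned}e^{-v_0}-1&=(1-e^{v_0})+\mathsf e(v_0)+\mathsf e(-v_0),\\(e^{-v_0}-1)(1-e^v)&=\mathsf e(v)+\mathsf e(-v_0)-\mathsf e(v-v_0).\end{aligned}$$
The last two terms of (6.6) are nonnegative.

Let $\Phi_\theta$ be defined like $\Phi$, with $\theta/B_*$ in place of $1/B_*$. Since $\theta$ is nondecreasing, $\Phi_\theta\le\theta\Phi$. Hence
$$\int\frac\theta{B_*}\,\mathcal L(y_*F)=-\int y_*F\,\Phi_\theta\ge-\Big(1-\frac\varepsilon9\Big)\int\theta\,y_*F .$$
For the equality, first exchange the $q$ and $\xi$ integrations at fixed $r$. The subsequent exchanges with the $r$ integration are justified because the brackets defining $\mathcal L$ and $\Phi_\theta$ are $O(\min(r,r^2))$, while $y_*F$ and its derivative decay exponentially.

Substituting into (6.3) gives
$$\frac{d\mathcal H_\theta}{dt}+\frac\varepsilon9\int\theta\,y_*F\le-\int\theta\,(G(U))'\le\int\theta'G(U).\qquad∎$$

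### 6.3 Rigidity of eternal solutions

Define the continuous function $\mathfrak d(n)=\int_{1/2}^1(U-1)^2dq$ on $\mathcal K_M$.

**Proposition 6.5.** *Consider the eternal solutions with values in $\mathcal K_M$.*

1. *If $\lambda>0$ or $\gamma\le1/2$, each of them equals $n_*$.*
2. *If $\lambda=0$, the average of $\mathfrak d(n(t))$ over an interval of length $T$ tends to zero as $T\to\infty$, uniformly in the interval and in the solution.*

*Proof.* For the first assertion it suffices, by Lemma 4.3, to show that $U=1$.

**The case $\lambda>0$.** Take $\theta_k=\min(1,(kq-1)_+)$. Since $B_*\ge\lambda$ and $U\ge c$, Lemma 6.2 and (6.2) give
$$\frac d{dt}\mathcal H_{\theta_k}\le-c\,\mathcal H_{\theta_k}+o(1)\qquad(k\to\infty),$$
uniformly in $t$, with $c$ independent of $k$. Integrating from $-\infty$ yields $\mathcal H_{\theta_k}=o(1)$. But $\mathcal H_{\theta_k}$ increases with $k$, so $v=0$. Thus $U$ does not depend on $q$, and it equals its limit $1$ at $q=0$.

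**The case $\lambda=0$, $\gamma\le1/2$.** The functional $E=\int\nu\varphi_*(U-1-\log U)$ is bounded, since $\kappa>\gamma$. With $w=\varphi-\varphi_*$, equation (2.1) gives
$$\frac{dE}{dt}=-\int\nu S\,G(U)-\int\nu\,w\Lambda w .$$
The last integral is nonnegative. For finite sums this is (4.1) with $\Theta=1$, extended to $\gamma=1/2$ by continuity. The general case follows by absolute convergence.

So $E$ is nonincreasing, and $\int\nu SG(U)$ is integrable over $t\in\mathbb R$. Along some sequence $t_k\to-\infty$ we have $U\to1$ almost everywhere, and then $E(t_k)\to0$ by dominated convergence. Hence $E\equiv0$.

**The case $\lambda=0$, any $\gamma$.** We control the right side of (6.2) by the dissipation. Let $A=B/B_*$. The definition of $\Lambda$ gives $(B-B_*U)(q)=-\int k(q,\xi)U'(\xi)\,d\xi$, where
$$k(q,\xi)=\int_0^\xi\nu\varphi_*\quad(\xi<q),\qquad k(q,\xi)=\int_\xi^\infty[\nu(r-q)-\nu(r)]\varphi_*(r)\,dr\quad(\xi>q).$$
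We have $\varphi_*(r)\le Mr^\kappa$, and $B_*(q)\ge cq^\varepsilon$ for $q\le1$. For such $q$ it follows that
$$|A-U|(q)\le C\int g(\xi/q)\,|\xi U'(\xi)|\,\frac{d\xi}\xi,\qquad g(z)=\begin{cases}z^\varepsilon,&z<1,\\ z^{-\varepsilon}(z-1)^{-\gamma},&z>1.\end{cases}$$
The integral $\int_0^\infty g(z)\max(1,1/z)^{\varepsilon/2}\,dz/z$ is finite. Also $q^\delta\le\bar\xi^{\,\delta}\max(1,q/\xi)^\delta$ for $q\le1$. The Cauchy–Schwarz inequality and Fubini's theorem therefore give
$$\int_0^1q^{\delta-1}(A-U)^2dq\le CX,\qquad X=\int\bar q^{\,\delta}\,q\,(U')^2dq,\tag{6.7}$$
with $C$ independent of $\delta\in(0,\varepsilon/2]$. For each $\delta$, the quantity $X$ is bounded in time by Lemma 6.2 and (6.1).

Next, (2.1) implies
$$\frac1{B_*}\partial_t(U-\log U)=(U-1)\Big(\frac1U-U\Big)+(U-1)(U-A)\le-\frac12(U-1)^2+\frac12(A-U)^2 .$$
Let $\langle\cdot\rangle$ denote the average over an interval of length $T$. By (6.7), for $0<q_0<1/2$,
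$$\int_{q_0}^1q^{\delta-1}\langle(U-1)^2\rangle\,dq\le C\langle X\rangle+\frac{C(q_0)}T.\tag{6.8}$$

Now use (6.2) with $\theta=(\bar q^{\,\delta}-q_0^\delta)_+$. Since $y,y_*\le1/q$,
$$y_*\mathsf e(v)\ge\frac{(y-y_*)^2}{2\max(y,y_*)}\ge c\,q\,(U')^2 .$$
Moreover $0\le\bar q^{\,\delta}-\theta\le\min(q,q_0)^\delta$. Lemma 6.2 then gives
$$\int\theta\,q\,(U')^2\ge X-\eta(q_0),$$
where $\eta(q_0)\to0$ as $q_0\to0$ for fixed $\delta$. Finally, $\theta'=\delta q^{\delta-1}\mathbf 1_{(q_0,1)}$ and $G(U)\le C(U-1)^2$. Averaging (6.2) and using (6.8), we obtain
$$c\,(\langle X\rangle-\eta(q_0))\le C\delta\langle X\rangle+\frac{C(q_0)}T,$$
where $c$ and the coefficient $C$ of $\delta\langle X\rangle$ do not depend on $\delta$ or $q_0$.

Fix $\delta$ with $C\delta\le c/2$. Letting $T\to\infty$ and then $q_0\to0$ shows that $\langle X\rangle\to0$ uniformly. The second assertion follows from (6.8). ∎

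*Proof of Theorem 3.2.* Any other stationary solution lies in some $\mathcal K_M$, and satisfies $\mathfrak d=0$ by Proposition 6.5. By analyticity its transform is $\varphi_*$, so it equals $n_*$ by Lemma 4.3.

Let $n$ satisfy (3.2). By Lemma 6.1 and the Arzelà–Ascoli theorem, any sequence $n(t_k+\cdot)$ with $t_k\to\infty$ has a subsequence converging in $\|\cdot\|_\gamma$, locally uniformly in time, to an eternal solution in $\mathcal K_M$. Proposition 6.5 gives the first assertion, which implies the second in those cases.

It remains to prove the second assertion for $\lambda=0$. By the same compactness, the upper limit as $t\to\infty$ of the average of $\mathfrak d(n)$ over $[t,t+T]$ tends to zero as $T\to\infty$. Subdividing long intervals, we get
$$\lim_{T\to\infty}\sup_{t_0\ge0}\frac1T\int_{t_0}^{t_0+T}\mathfrak d(n(t))\,dt=0.\tag{6.9}$$

For every $\eta>0$ there is an integer $k$ such that
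$$t\ge k,\quad\int_{t-k}^{t+k}\mathfrak d(n)\le\frac1k\quad\Longrightarrow\quad\|n(t)-n_*\|_\gamma\le\eta .$$
Otherwise compactness would produce an eternal solution different from $n_*$ with $\mathfrak d\equiv0$, contrary to Lemma 4.3. Consequently
$$\|n(t)-n_*\|_\gamma\le\eta+Ck\int_{t-k}^{t+k}\mathfrak d(n)\qquad(t\ge k).$$
Average in time, use (6.9), and let $\eta\to0$. ∎

## 7 Upper estimates for the stationary solutions

We now prove Proposition 6.3, using from Section 6 only Lemma 6.1 and formula (6.4). The identity $q^\kappa=\int_0^\infty\psi_x(q)\nu_\kappa(x)\,dx$ gives
$$\Lambda q^\kappa=C_\gamma q^\varepsilon,\qquad C_\gamma=\frac{\kappa\,\Gamma(\kappa)}{\Gamma(1+\varepsilon)} .$$
The first step is a pointwise bound. It is an equality for the power-law solution with $S(q)=q$ and $\lambda=0$.

**Lemma 7.1.** *For all $q>0$, $\ \varphi_*(q)^2\le q^\gamma S(q)/C_\gamma$.*

*Proof.* For $\xi>0$ introduce the rescaled functions
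$$S_\xi(q)=\frac{S(\xi q)}{S(\xi)},\qquad\varphi_\xi(q)=\Big(\frac{C_\gamma}{\xi^\gamma S(\xi)}\Big)^{1/2}\varphi_*(\xi q).$$
The stationary equation implies
$$(\Lambda\varphi_\xi)'=C_\gamma\,(S_\xi/\varphi_\xi)'.\tag{7.1}$$
The number $m=\sup_\xi\varphi_\xi(1)$ is finite by Lemma 6.1. We must show that $m\le1$.

Choose $\xi_k$ such that $\varphi_{\xi_k}(1)\to m$ and $\zeta_k=S_{\xi_k}'(1)\to\zeta\in[0,1]$. By the definition of $m$ and the concavity of $S$,
$$\varphi_{\xi_k}(q)\le m\,q^{\gamma/2}\,(1+\zeta_k(q-1))^{1/2}.$$
The second derivatives of $\varphi_{\xi_k}$ are uniformly bounded near $1$, because Bernstein transforms satisfy $q^2|\varphi''|\le2\varphi$. Hence $\varphi_{\xi_k}'(1)\to m(\gamma+\zeta)/2$. Evaluate (7.1) at $q=1$ and apply (6.4) and Fatou's lemma. We obtain
$$m^2I(\zeta)\le\frac{C_\gamma}2(\zeta-\gamma),\qquad I(\zeta)=\int|\nu'(r)|\Big[1+\frac{\gamma+\zeta}2\,r-(1+r)^{\gamma/2}(1+\zeta r)^{1/2}\Big]dr .$$

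The function $I$ is convex, and $I(1)=(\Lambda q^\kappa)'(1)=\varepsilon C_\gamma$. Using $r|\nu'|=2\kappa\nu$ and
$$1-(1+r)^{-\varepsilon}=\frac1{\Gamma(\varepsilon)}\int_0^\infty\psi_x(r)\,x^{\varepsilon-1}e^{-x}dx,$$
we find
$$I'(1)=\kappa\int\nu(r)\,[1-(1+r)^{-\varepsilon}]\,dr=\frac{\kappa\Gamma(\kappa)}{\Gamma(\varepsilon)}=\varepsilon C_\gamma .$$
So $I(\zeta)\ge\varepsilon C_\gamma\zeta$, and $m^2\varepsilon\zeta\le(\zeta-\gamma)/2$. This forces $\zeta\ge\gamma>0$. Since $(\zeta-\gamma)/2\le\varepsilon\zeta$, we conclude that $m\le1$. ∎

*Proof of Proposition 6.3.* Fix $\xi$, and put $\ell=\varphi_\xi(1)$, $b=\varphi_\xi'(1)$ and $f=\varphi_\xi/S_\xi$. Concavity and Lemma 7.1 give $0\le b\le\ell\le1$. Since $1/B_*=\varphi_*/S$, rescaling yields
$$C_\gamma\Phi(\xi)=\int|\nu'(r)|\Big[\int_{(1-r)_+}^1f(q)\,\varphi_\xi(q+r)\,dq-r\ell^2\Big]dr .$$
Bound $\varphi_\xi(q+r)$ by its tangent $\ell+b(q+r-1)$ and integrate in $r$. The result is
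$$\Gamma(1-\gamma)\,C_\gamma\Phi(\xi)\le-\ell^2+\int_0^1\Big[\gamma\ell\,\frac{f(q)-\ell}{1-q}+bf(q)\Big](1-q)^{-\gamma}dq.\tag{7.2}$$

On $(0,1)$ we have $S_\xi\ge q$. Therefore $qf\le\varphi_\xi\le\ell-b(1-q)$, and Lemma 7.1 gives $f\le q^{\gamma/2}S_\xi^{-1/2}\le q^{-\varepsilon}$. Writing $f=qf+(1-q)f$, we obtain
$$f(q)\le\ell+(1-q)(q^{-\varepsilon}-b).\tag{7.3}$$

Let $\beta_j=\int_0^1q^{-\varepsilon}(1-q)^{j-\gamma}dq$ for $j=0,1$. Then
$$\Gamma(1-\gamma)\,C_\gamma=\kappa\beta_0,\qquad\beta_1=\frac{2\varepsilon}{1+\varepsilon}\beta_0,\qquad\beta_1\le\frac43 .$$
The last bound holds because $\beta_1=\int_0^1q^{-\varepsilon}(1-q)^{2\varepsilon}dq$ is convex in $\varepsilon$, with values $1$ and $4/3$ at $\varepsilon=0$ and $\varepsilon=1/2$.

Inserting (7.3) into (7.2) gives
$$\kappa\beta_0\Phi(\xi)\le\gamma\ell\beta_0-\ell(\ell-b)+b\beta_1-\frac{b^2}{1+2\varepsilon}\le\gamma\beta_0+\frac{1+2\varepsilon}4\beta_1^2 .$$
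Since $(1+2\varepsilon)/(2+2\varepsilon)\le2/3$, the right side is at most $\beta_0(\gamma+8\varepsilon/9)$. Recalling that $\kappa=\gamma+\varepsilon\le1$, we conclude that
$$\Phi(\xi)\le1-\frac\varepsilon{9\kappa}\le1-\frac\varepsilon9 .\qquad∎$$
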